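# Capacity of Two-Way Channels With and Without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much symmetry a two-user memoryless two-way channel (TWC) needs for Shannon's outer bound to be its capacity region. Weng, Song, Alajaji and Linder gave symmetry conditions that suffice. For binary inputs, we prove that their conditions are also necessary. For larger alphabets, we show that no symmetry is needed: on a nonempty open set of transition matrices, the capacity region equals the outer bound and strictly contains the inner bound. The same coding theorem gives the capacity region of an arbitrary TWC used in parallel with enough copies of one fixed deterministic channel. The codes correlate the inputs by a secure two-party computation, which runs over the channel itself at no loss of rate.

**Index Terms.** Two-way channels, capacity region, inner and outer bounds, channel symmetry, adaptive coding, secure sampling.

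## I. Introduction

In Shannon's two-way channel [1], two users transmit to each other simultaneously, and each may adapt its inputs to what it has received. The capacity region $\mathcal C$ is unknown in general. Most exact results rely on a symmetry that makes Shannon's two bounds meet. We examine whether such symmetry is needed.

### A. Capacity Bounds for TWCs

Shannon's inner bound $\mathcal C_{\rm I}$ uses independent inputs, and his outer bound $\mathcal C_{\rm O}$ allows any joint input law. Dueck [3] and Schalkwijk [4] showed that adaptation can beat the inner bound, and Han [5] gave a general adaptive scheme. Zhang, Berger and Schalkwijk [6] and Hekstra and Willems [7] tightened the outer bound. For the binary multiplying channel, the equal-rate capacity was recently placed between $0.6311$ and $0.6391$ bits [8], while $\mathcal C_{\rm O}$ gives $0.6942$.

### B. Related Work

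Weng, Song, Alajaji and Linder [2] proved that $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ when one direction has an input law that is optimal for every input of its receiver, and the mutual information in the other direction does not depend on its receiver's input. Their theorems contain Shannon's conditions and those of [9]. Push-to-talk channels are treated in [10], and tests that rule out the conditions of [2] are given in [11].

All these conditions are only sufficient, and they impose equations on the transition matrix. Apart from channels whose region is the time-division triangle, we know of no earlier result that determines $\mathcal C$ on a set of channels of positive measure.

### C. A Motivational Example and Proposed Approach

For the binary multiplying channel, the input law that maximizes the sum rate in $\mathcal C_{\rm O}$ avoids the pair $(0,0)$. To attain this rate, a user's belief about the other input would have to determine its own input. That leaves the user no choice with which to carry a message. We show that for binary inputs this conflict can be avoided only by symmetry.

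With large alphabets, a single belief can be consistent with many inputs. The users can then choose freely almost all the time, provided that their rare forced inputs are correlated and that neither learns when the other is forced. We create this hidden correlation by secure computation. The messages of the computation cost no rate, because they themselves convey information about the senders' private randomness.

Several ingredients are borrowed:

- Recycling auxiliary messages by Slepian–Wolf coding is Schalkwijk's bootstrapping [4], [8]. The converse uses the auxiliary variables of [6].
- Secure evaluation of circuits follows [12], [13], and the notion of secure sampling is that of [14].
- Extracting clean products from faulty ones with algebraic-geometry codes follows [15]–[17].
- Our sampler uses Pinsker's concentrators [18], hashing as in private set intersection [19], and the independence of the binary digits of a geometric variable, as in [20].

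### D. Summary of Contributions

- **Binary inputs.** The conditions of [2] are necessary and sufficient for $\mathcal C=\mathcal C_{\rm O}$ (Theorem 1).
- **A wider tightness condition.** A new coding theorem (Theorem 2) gives a condition for $\mathcal C=\mathcal C_{\rm O}$ that strictly contains every condition implying $\mathcal C_{\rm I}=\mathcal C_{\rm O}$ (Corollary 1).
- **Parallel channels.** Every TWC attains its outer bound when used alongside enough copies of a fixed symmetric channel (Theorem 3).
- **No symmetry.** We have $\mathcal C=\mathcal C_{\rm O}\ne\mathcal C_{\rm I}$ on a nonempty open set of channels (Theorem 4).

Section II fixes notation. Sections III and IV treat binary and general inputs, and Section V concludes. The longer proofs are in the Appendix.

## II. Point-to-Point Memoryless TWCs

### A. Channel Model

A TWC is a transition matrix $W(y_1,y_2|x_1,x_2)$ on finite alphabets, with marginals $W_1$ for $Y_1$ and $W_2$ for $Y_2$. The users hold independent uniform messages $M_1,M_2$ of rates $R_1,R_2$. The input $X_{j,i}$ is a function of $(M_j,Y_j^{i-1})$, and user $j$ decodes from $(M_j,Y_j^n)$. The region $\mathcal C$ is the closure of the set of pairs achievable with vanishing average error probability. Logarithms are binary.

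For an input law $P$ and $\lambda\in[0,1]$, put
$$I_1(P)=I(X_1;Y_2|X_2),\qquad I_2(P)=I(X_2;Y_1|X_1),\qquad F_\lambda=\lambda I_1+(1-\lambda)I_2 .$$
The maximum of $\lambda R_1+(1-\lambda)R_2$ over $\mathcal C_{\rm O}$ is $c_{\rm O}(\lambda)=\max_PF_\lambda(P)$. Over $\mathcal C_{\rm I}$ it is $c_{\rm I}(\lambda)$, the maximum of $F_\lambda$ over product laws. The regions $\mathcal C_{\rm I}\subseteq\mathcal C\subseteq\mathcal C_{\rm O}$ are compact, convex and closed under lowering a rate. Hence they are determined by such maxima for $\lambda\in(0,1)$.

### B. Prior Results

For each $x_2$, call $W_2(\cdot|\cdot,x_2)$ a *forward channel*. For each $x_1$, call $W_1(\cdot|x_1,\cdot)$ a *backward channel*.

**Proposition 1** ([2, Theorem 1]). *If the forward channels share a capacity-achieving input law, and every input law gives the same mutual information on all backward channels, then $\mathcal C_{\rm I}=\mathcal C_{\rm O}$.*

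**Proposition 2** ([2, Theorem 3]). *If the forward channels share a capacity-achieving input law and have equal capacities, and the same holds for the backward channels, then $\mathcal C_{\rm I}=\mathcal C_{\rm O}$.*

We also need the usual optimality conditions. For conditional laws $Q_j(\cdot|x_j)$ on $\mathcal Y_j$, let
$$\Delta(x_1,x_2)=\lambda D\big(W_2(\cdot|x_1,x_2)\|Q_2(\cdot|x_2)\big)+(1-\lambda)D\big(W_1(\cdot|x_1,x_2)\|Q_1(\cdot|x_1)\big).$$
Then
$$F_\lambda(P)=\sum P\Delta-\lambda D(P_{Y_2|X_2}\|Q_2|P_{X_2})-(1-\lambda)D(P_{Y_1|X_1}\|Q_1|P_{X_1})\le\max\Delta .\tag{1}$$
Suppose that $P$ maximizes $F_\lambda$ among laws on a rectangle $A_1\times A_2$, that its marginals are positive there, and that $Q_j=P_{Y_j|X_j}$. Differentiating toward each point mass gives
$$\Delta\le F_\lambda(P)\ \text{ on }A_1\times A_2,\ \text{ with equality on the support of }P.\tag{2}$$

## III. Binary-Input TWCs

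If one direction has zero capacity, the three regions are the same segment. The next theorem settles all other cases, for arbitrary finite output alphabets.

**Theorem 1.** *Let $|\mathcal X_1|=|\mathcal X_2|=2$, and suppose that both directions have positive capacity. The following are equivalent:*

1. *$\mathcal C=\mathcal C_{\rm O}$;*
2. *$\mathcal C_{\rm I}=\mathcal C_{\rm O}$;*
3. *$W$ satisfies the hypothesis of Proposition 1, possibly with the users exchanged, or that of Proposition 2.*

The proof is in Appendix A.

**Example 1.** Let the forward channels be binary symmetric with crossover probabilities $\alpha_0,\alpha_1<1/2$, and the backward channels binary symmetric with crossover probabilities $\beta_0,\beta_1<1/2$. The outer bound is the capacity region exactly when $\alpha_0=\alpha_1$ or $\beta_0=\beta_1$.

## IV. TWCs Without Symmetry

### A. The Cost of Private Sampling

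A *program* is run by the two users and an imaginary trusted box that stores bits. The users have independent, finite-valued private randomness with arbitrary real probabilities. An *operation* is one of the following:

- a user deposits a bit computed from its randomness and the bits announced so far;
- the box stores the XOR or the AND of two stored bits;
- the box announces a stored bit to both users.

The choice of the next operation depends only on announced bits. The *record* $V_j$ of user $j$ consists of its randomness and the announced bits.

**Definition 1.** The *cost* $\kappa(\nu)$ of a law $\nu$ on a finite set $\mathcal Z_1\times\mathcal Z_2$ is the infimum of all $\kappa$ with the following property. There are programs with at most $\kappa n+o(n)$ operations, and functions $Z_j^n$ of $V_j$, such that for $j=1,2$ the law of $(Z_1^n,Z_2^n,V_j)$ is within total variation $o(1)$ of a law under which the pairs are i.i.d. $\nu$ and $V_j-Z_j^n-Z_{3-j}^n$ is a Markov chain.

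**Lemma 1.** *Fix finite alphabets $\mathcal Z_1,\mathcal Z_2$, each with a distinguished letter $\star$.*

*(a) The cost $\kappa(\nu)$ is bounded over all $\nu$.*

*(b) For each $\eta>0$ there is $\delta>0$ such that $\nu(\star,\star)\ge1-\delta$ implies $\kappa(\nu)\le\eta$.*

The proof is in Appendix B.

### B. Conditions for the Tightness of the Outer Bound

Let $\mathbb F$ be the field with 64 elements.

**Definition 2.** A *scheme* of order $m\ge1$ consists of a law $\nu$ and two maps $e_1,e_2$. It generates the inputs $X_j=e_j(Z_j,U_j)$. Here $(Z_1,Z_2)\sim\nu$, each $U_j=(a_j,b_j)$ is uniform on $\mathbb F^m\times\mathbb F^m$, and $(Z_1,Z_2),U_1,U_2$ are independent. With coordinatewise products, put
$$T_1=a_1a_2+b_2,\qquad T_2=a_1a_2+b_1.\tag{3}$$
The scheme is *admissible* if both of the following hold.

1. $\kappa(\nu)\le m/1000$.
2. The channel can be realized as a function of its inputs and an independent finite noise $N$, and there is an event determined by $(Z_1,Z_2,N)$, called a *fault*, of probability at most $0.01$. In the absence of a fault, $Y_j$ is a function of $(T_j,Z_1,Z_2,N)$ and $T_j$ is a fixed function of $Y_j$, for $j=1,2$.

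**Theorem 2.** *For every admissible scheme,*
$$\big(I(X_1;Y_2|X_2,Z_2),\ I(X_2;Y_1|X_1,Z_1)\big)\in\mathcal C .$$

The proof is in Appendix C. Neither the box nor any shared correlation is supplied to the users.

**Corollary 1.** *Suppose that for each $\lambda\in(0,1)$, some maximizer of $F_\lambda$ is either a product law or the input law of an admissible scheme with*
$$I(Z_1;Y_1|X_1)=I(Z_2;Y_2|X_2)=0.\tag{4}$$
*Then $\mathcal C=\mathcal C_{\rm O}$.*

*Proof.* We have $I(X_1;Y_2|X_2,Z_2)=I(X_1;Y_2|X_2)-I(Z_2;Y_2|X_2)$, and likewise in the other direction. So $c_{\rm O}(\lambda)$ is attained in $\mathcal C$ for each $\lambda$. ∎

### C. Arbitrary TWCs in Parallel

Let $G^m$ be the deterministic TWC with inputs $U_1,U_2$ and outputs (3). It satisfies Proposition 1, and its capacity region is $[0,6m]^2$.

**Theorem 3.** *There is $m_0$, depending only on $|\mathcal X_1|$ and $|\mathcal X_2|$, such that for every $W$ and $m\ge m_0$ the parallel channel $W\times G^m$ has capacity region*
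$$\mathcal C(W\times G^m)=\mathcal C_{\rm O}(W)+[0,6m]^2 .$$
*Shannon's inner bound is tight for $W\times G^m$ if and only if $\mathcal C_{\rm I}(W)=\mathcal C_{\rm O}(W)$.*

*Proof.* For any input law,
$$I(X_1,U_1;Y_2,T_2|X_2,U_2)\le I(X_1;Y_2|X_2)+6m,$$
and likewise in the other direction. Equality holds when $U_1,U_2$ are uniform and independent of each other and of $(X_1,X_2)$. Thus both Shannon bounds of $W\times G^m$ are those of $W$ plus $[0,6m]^2$.

Given $P$, take $\nu=P$ and feed $Z_j$ into $W$ and $U_j$ into $G^m$. There are no faults, so by Lemma 1(a) the scheme is admissible for $m\ge m_0$. Theorem 2 then achieves $(I_1(P)+6m,\,I_2(P)+6m)$. ∎

**Example 2.** Alongside $G^m$, the binary multiplying channel adds its full outer-bound rate $0.6942$ in each direction. On its own, it cannot exceed $0.6391$ [8].

### D. An Open Set of Channels

**Theorem 4.** *For suitable finite alphabets, there is a nonempty open set of transition matrices on which*
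$$\mathcal C=\mathcal C_{\rm O}\ne\mathcal C_{\rm I}.$$

*Proof.* We construct a channel $W^0$ and show that all channels near it have this property.

**Step 1: The channel $W^0$.** Let $\mathcal K=\mathbb F^2$ and $k=|\mathcal K|$. Both output alphabets are $\mathcal Y=\mathbb F^2\times\{0,1\}$. Let $\upsilon$ be uniform on $\mathcal Y$, and let $\chi(y)$ be $1$ or $-1$ according as the last coordinate of $y$ is $0$ or $1$. Put $\varepsilon=10^{-3}$. The parameter $\tau\in(0,1)$ is chosen in Step 3.

For $x=(a,b)$ and $x'=(a',b')$ in $\mathcal K$, let $v_{x,x'}$ be the law on $\mathcal Y$ with the following independent coordinates:

- the first equals $aa'+b'$;
- the second equals $a'$ with probability $\varepsilon$ (a *leak*) and is uniform otherwise;
- the third equals $0$ with probability $(1+\tau)/2$.

All these laws have the same divergence $c\in(6,8)$ from $\upsilon$. For fixed $x$, their average over $x'$ is $(1+\tau\chi)\upsilon$, and their $k$ marginals on $\mathbb F^2$ are linearly independent.

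For $y\in\mathcal Y$, let $w_y=\omega\delta_y+(1-\omega)\upsilon$, with $\omega$ chosen so that $D(w_y\|\upsilon)=c$. Since $\log|\mathcal Y|=13$, this is possible, and convexity gives $\omega\ge6/13$. Define $w'_y$ in the same way with divergence $3c/2$.

Let $\mathcal Y^+$ be a list of length $3k$ containing each $y$ with $\chi(y)=1$ once and each other $y$ twice. The average of $w_y$ over this list is $(1-\omega\chi/3)\upsilon$. Put $\mathcal S=\mathcal K\times\mathcal Y^+\times\mathcal Y^+$ and $s=|\mathcal S|$. For $\sigma=(x_0,y,y')\in\mathcal S$ and $x\in\mathcal K$, let $\sigma(x)=y'$ if $x=x_0$, and $\sigma(x)=y$ otherwise.

Put $\mathcal M=\mathcal K\sqcup\mathcal S$, and number $\mathcal S$ by the residues modulo $s$. Call $x,x'\in\mathcal M$ *adjacent* if one of them lies in $\mathcal K$, or if both lie in $\mathcal S$ and $x+x'\in\{0,\dots,k-1\}$. The adjacent pairs in $\mathcal S\times\mathcal S$ form a connected bipartite graph, since $-x$ is adjacent to both $x$ and $x+1$. Each $x\in\mathcal S$ has $2k$ neighbors. Fix a bijection $\ell_x$ from them to $\mathcal Y$.

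Both input alphabets are $\mathcal M\sqcup\mathcal Y\sqcup\{\circ\}$. Under $W^0$ the two outputs are independent given the inputs. A user who sends $x$, while the other sends $x'$, receives an output with law
$$\begin{cases}
v_{x,x'},&x,x'\in\mathcal K,\\
w_{x'(x)},&x\in\mathcal K,\ x'\in\mathcal S,\\
w_{\ell_x(x')},&x\in\mathcal S,\ x'\text{ adjacent to }x,\\
w'_{x'},&x=\circ,\ x'\in\mathcal Y,\\
\upsilon,&\text{otherwise.}
\end{cases}$$

**Step 2: The optimal law on $\mathcal M\times\mathcal M$.** Apply (1) to $W^0$ with $Q_j=\upsilon$ and $\lambda\in(0,1)$. On $\mathcal M\times\mathcal M$ we have $\Delta=c$ at adjacent pairs and $\Delta=0$ elsewhere. So $F_\lambda(P)\le c$ for laws on this set. Equality holds exactly when $P$ is supported on adjacent pairs and all its conditional output laws equal $\upsilon$. We solve these conditions.

The $w_y$ are linearly independent and have average $\upsilon$. Hence each row and each column of $P$ indexed by $\mathcal S$ is constant on its adjacent pairs. By connectivity, $P$ takes one value $t$ on all adjacent pairs outside $\mathcal K\times\mathcal K$. For $x\in\mathcal K$, the measure
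$$\sum_{x'\in\mathcal K}P(x,x')v_{x,x'}+ts(1-\omega\chi/3)\upsilon$$
must be proportional to $\upsilon$. Its marginal on $\mathbb F^2$ shows that $P(x,\cdot)$ equals a constant $t'$ on $\mathcal K$. Integrating $\chi$ gives $t'k\tau=ts\omega/3$.

Conversely, these values satisfy all the conditions. So there is a unique maximizer $P^0$, the same for all $\lambda\in(0,1)$, and it has $t/t'=3k\tau/(s\omega)$. In particular, $\pi=P^0(\mathcal K\times\mathcal K)$ tends to $1$ as $\tau\to0$.

**Step 3: Nearby laws come from admissible schemes.** Let $\mathcal Z_j=\mathcal M\sqcup\{\star\}$ and $m=1$. Set $X_j=U_j$ if $Z_j=\star$, and $X_j=Z_j$ otherwise. Take $\delta\le10^{-3}$ from Lemma 1(b) so that the cost is at most $1/1000$. The alphabets do not depend on $\tau$, so we may fix $\tau$ with $\pi>1-\delta/2$.

We claim that if $W$ is near $W^0$, and $P$ is a law on $\mathcal M\times\mathcal M$ near $P^0$, then $P$ is the input law of an admissible scheme satisfying (4).

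Consider the linear map
$$\beta\in\mathbb R^{\mathcal M}\ \longmapsto\ \Big(\sum_{x'}\beta(x')W_1(\cdot|x,x')\Big)_{x\in\mathcal K}.$$
It takes values in the space of $k$-tuples of vectors with equal coordinate sums. At $W^0$ it is onto this space. Indeed, the difference of the images of $(x_0,y,y')$ and $(x_0,y,y)$ is $\omega(\delta_{y'}-\delta_y)$ in component $x_0$ and zero elsewhere. The map therefore has a right inverse that is continuous in $W$ near $W^0$.

The law $\beta^0=P^0_{X_2|X_1=x}$ is the same for all $x\in\mathcal K$ and is positive on $\mathcal M$. Thus there is a probability law $\beta_1$ on $\mathcal M$, tending to $\beta^0$ as $(W,P)\to(W^0,P^0)$, such that
$$\sum_{x'}\beta_1(x')W_1(\cdot|x,x')=P_{Y_1|X_1=x}\quad\text{for all }x\in\mathcal K.\tag{5}$$
Define $\beta_2$ in the same way for user 2.

Let $\alpha$ be uniform on $\mathcal K$. Put $\eta=\delta/6$, $\rho=(1-2\eta)P^0(\mathcal K\times\mathcal M)$ and $\rho'=(1-3\eta)\pi$. For $x_1,x_2\in\mathcal M$, define
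$$\begin{aligned}
\nu(\star,\star)&=\rho',\\
\nu(\star,x_2)&=\rho\beta_1(x_2)-\rho'\alpha(x_2),\\
\nu(x_1,\star)&=\rho\beta_2(x_1)-\rho'\alpha(x_1),\\
\nu(x_1,x_2)&=P(x_1,x_2)-\rho\alpha(x_1)\beta_1(x_2)-\rho\beta_2(x_1)\alpha(x_2)+\rho'\alpha(x_1)\alpha(x_2).
\end{aligned}$$
On $\mathcal S\times\mathcal S$ we have $\nu=P\ge0$. All other entries are strictly positive at $(W^0,P^0)$:

- $\nu(\star,x)=\nu(x,\star)$ equals $\eta\pi/k$ for $x\in\mathcal K$, and $\rho\beta^0(x)$ for $x\in\mathcal S$;
- $\nu=\eta P^0$ on $\mathcal K\times\mathcal K$;
- $\nu=2\eta P^0$ on $\mathcal K\times\mathcal S$ and on $\mathcal S\times\mathcal K$.

They therefore stay positive nearby. Substitution shows that $\nu$ induces the input law $P$, so it is a probability law. It also shows that $X_2$ has law $\beta_1$ given $Z_1=\star$.

Given $X_1=x\in\mathcal K$, the variable $Z_1$ is $\star$ or $x$. By (5), the first value leaves the law of $Y_1$ unchanged, and hence so does the second. Given $X_1\in\mathcal S$, the variable $Z_1$ is determined. The same holds for user 2, which proves (4).

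Since $\rho'\ge1-\delta$, we have $\kappa(\nu)\le1/1000$. Near $W^0$ we can write $W=(1-\varepsilon)W^0+\varepsilon W'$ for some channel $W'$. Declare a fault when $W'$ is used, when a leak occurs, or when $(Z_1,Z_2)\ne(\star,\star)$. This has probability at most $3\varepsilon+\delta<0.01$. Without a fault, $Y_j$ consists of $T_j$ and two noise coordinates. The claim follows.

**Step 4: The whole region.** In this step, $o(1)$ refers to $W\to W^0$. For $\lambda\in[1/4,3/4]$, let $P_\lambda$ maximize $F_\lambda$ for $W$ on $\mathcal M\times\mathcal M$. By compactness and Step 2, $P_\lambda\to P^0$ uniformly in $\lambda$.

Let $C'_1$ be the capacity of the forward channel with $X_2=\circ$ and inputs restricted to $\mathcal Y$. Define $C'_2$ symmetrically. Both equal $3c/2+o(1)$.

Choose $Q_2(\cdot|x_2)$ as follows, and choose $Q_1$ symmetrically:

- for $x_2\in\mathcal M$, the conditional output law under $P_\lambda$;
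- for $x_2=\circ$, the output law that attains $C'_1$;
- for $x_2\in\mathcal Y$, the law $W_2(\cdot|\circ,x_2)$.

All these laws tend to $\upsilon$. By (2), $\Delta\le F_\lambda(P_\lambda)$ on $\mathcal M\times\mathcal M$. By the one-way optimality conditions, $\Delta\le\lambda C'_1$ on $\mathcal Y\times\{\circ\}$ and $\Delta\le(1-\lambda)C'_2$ on $\{\circ\}\times\mathcal Y$. Elsewhere $\Delta=o(1)$. So (1) gives
$$c_{\rm O}(\lambda)=\max\{F_\lambda(P_\lambda),\ \lambda C'_1,\ (1-\lambda)C'_2\}.$$
The first value is attained by a scheme from Step 3, and the other two by product laws.

For $\lambda>3/4$, use $Q_j=\upsilon$ on $\mathcal M$ instead. Then $\Delta\le c+o(1)<\lambda C'_1$ on $\mathcal M\times\mathcal M$, so $c_{\rm O}(\lambda)=\lambda C'_1$. The case $\lambda<1/4$ is symmetric. Corollary 1 now gives $\mathcal C=\mathcal C_{\rm O}$ near $W^0$.

Finally, take $W^0$, $\lambda=1/2$ and $Q_j=\upsilon$. Outside $\mathcal M\times\mathcal M$ we have $\Delta\le3c/4$. So $P^0$ is the only maximizer of $F_{1/2}$ over all input laws. Its support is not a rectangle, and hence $c_{\rm I}(1/2)<c_{\rm O}(1/2)$. By continuity this persists near $W^0$. ∎

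### E. Comparison with Prior Results

The tightness conditions for two-user memoryless channels in [1], [2] and [9] all imply $\mathcal C_{\rm I}=\mathcal C_{\rm O}$. They are therefore cases of Corollary 1 in which a product maximizer always exists. Theorem 4 shows that Corollary 1 is strictly wider, by a set of positive measure.

These new regions are not time-division triangles. They contain a point near $(c,c)$, while their intercepts are near $3c/2$. Theorem 1 shows that the same phenomenon cannot occur for binary inputs.

## V. Conclusion

For binary inputs, the symmetry conditions of [2] describe exactly when Shannon's outer bound is the capacity region. For general alphabets, the corresponding statement fails on an open set, where adaptive codes attain the entire outer bound.

We have not characterized the channels with $\mathcal C=\mathcal C_{\rm O}$ for all alphabets, nor those with $\mathcal C=\mathcal C_{\rm I}$. The alphabets in Theorem 4 are very large, and we made no attempt to reduce them. Finding the smallest alphabets that admit such an open set is a natural next problem.

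## Appendix

### A. Proof of Theorem 1

Propositions 1 and 2 give $3\Rightarrow2$, and $2\Rightarrow1$ is clear. Let $C_1,C_2>0$ be the largest forward and backward capacities.

**Proof of $1\Rightarrow2$.** Fix $\lambda\in(0,1)$ and a pair $(R_1,R_2)\in\mathcal C$ attaining $c_{\rm O}(\lambda)$. If one rate is zero, the pair lies in $\mathcal C_{\rm I}$. Assume that both are positive, and take codes whose rates tend to this pair and whose error probabilities vanish.

Following [6], let $J$ be a uniform time index, $Z_j=(J,X_j^{J-1},Y_j^{J-1})$, and $(X_j,Y_j)=(X_{j,J},Y_{j,J})$. The joint law of the messages and the history is a product of two encoder factors and of channel factors that involve only $(Z_1,Z_2)$. Hence $X_1-Z_1-Z_2-X_2$ is a Markov chain. The chain rule gives
$$I(M_1;Y_2^n|M_2)\le nI(X_1;Y_2|X_2,Z_2),$$
$$I(M_1;Y_2^n|M_2)\le I(M_1;X_1^n,Y_1^n,Y_2^n|M_2)\le nH(X_1|Z_1),$$
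and likewise for user 2.

Given $Z_j$, the inputs have a product law $\alpha\times\beta$. Let $\mu_j$ be the distribution of $(\alpha,\beta)$, and pass to weak limits along a subsequence. Using Fano's inequality, we obtain a law $P=\int\alpha\times\beta\,d\mu_1=\int\alpha\times\beta\,d\mu_2$ with
$$R_1\le\int H(\alpha)\,d\mu_1,\qquad R_2\le\int I_2(\alpha\times\beta)\,d\mu_1\le I_2(P),$$
$$R_2\le\int H(\beta)\,d\mu_2,\qquad R_1\le\int I_1(\alpha\times\beta)\,d\mu_2\le I_1(P).$$
So $P$ maximizes $F_\lambda$, and the last inequality in each line is an equality.

In the first line, the gap in that inequality is the mutual information between $(\alpha,\beta)$ and $Y_1$ given $X_1$. Thus $\mu_1$-almost every $\alpha\times\beta$ is supported within the support of $P$ and induces $P_{Y_1|X_1}$ on the support of $\alpha$. Since $R_1>0$, one such $\alpha$ gives mass to both inputs. Call its partner $\beta^*$. Obtain $\alpha^*$ from $\mu_2$ in the same way.

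Then $P'=\alpha^*\times\beta^*$ is supported within the support of $P$ and induces both of its conditional output laws. For small $\epsilon>0$, we can write $P=\epsilon P'+(1-\epsilon)P''$, where the law $P''$ also induces them. By (1), $F_\lambda(P)=\epsilon F_\lambda(P')+(1-\epsilon)F_\lambda(P'')$. So the product law $P'$ is a maximizer, and $c_{\rm I}(\lambda)=c_{\rm O}(\lambda)$.

**Proof of $2\Rightarrow3$.** Let $f_u(p)$ be the mutual information of forward channel $u$ with a Bernoulli$(p)$ input. Let $g_x(q)$ be that of backward channel $x$ with a Bernoulli$(q)$ input. Each of these functions is analytic on $(0,1)$ and vanishes at both endpoints. It is either identically zero or has a strictly negative second derivative.

*An arc of maximizers.* Choose $\lambda$ with $\lambda C_1=(1-\lambda)C_2$. Average a one-way optimal law in which $X_2$ is a constant $u_0$ with a one-way optimal law in which $X_1$ is constant. Both laws give mass to $X_2=u_0$, and they induce different laws of $Y_2$ there. So the average has $F_\lambda>\lambda C_1$.

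Consequently $c_{\rm O}(\lambda)>\max\{\lambda C_1,(1-\lambda)C_2\}$ on an interval of weights. On this interval, a product maximizer has parameters $p,q\in(0,1)$. The divergences in $\Delta$ are
$$a_{xu}(p)=f_u(p)+(x-p)f_u'(p),\qquad b_{xu}(q)=g_x(q)+(u-q)g_x'(q).$$
Subtracting the $(0,0)$ entry from the other three gives vectors $A(p),B(q)\in\mathbb R^3$. With $\mu=(1-\lambda)/\lambda$, condition (2) reads
$$A(p)+\mu B(q)=0.\tag{6}$$
The solutions $(p,q,\mu)$ form a real-analytic set, which is a countable union of connected analytic manifolds. As $\mu$ takes uncountably many values, this set contains an analytic arc on which $\mu$ is not constant.

Put $d=g_1-g_0$. Subtracting the equations for $x=0$ from those for $x=1$ gives, along the arc,
$$f'_u(p)+\mu\big[d(q)+(u-q)d'(q)\big]=0,\qquad u=0,1.\tag{7}$$

*Case 1: $p$ and $q$ are constant.* Since $\mu$ varies, $A=B=0$. Thus $f_0'(p)=f_1'(p)=0$ and $f_0(p)=f_1(p)$, and likewise for $g_0,g_1$. This is the hypothesis of Proposition 2.

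*Case 2: exactly one of them varies, say $q$.* If $f_0'(p)=f_1'(p)=0$, then (7) gives $d\equiv0$. Otherwise, eliminate $\mu$ from (7) and differentiate in $q$ to get
$$\big[qf_1'(p)+(1-q)f_0'(p)\big]d''(q)=0.$$
So $d$ is affine, and again $d\equiv0$ because it vanishes at the endpoints. By (7), $p$ maximizes both $f_0$ and $f_1$. This is the hypothesis of Proposition 1.

*Case 3: both vary.* We show that this is impossible. We use Ax's theorem [21]: if $\zeta_1,\dots,\zeta_n$ are analytic functions of one variable, linearly independent over $\mathbb Q$ modulo constants, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(\zeta_1,\dots,\zeta_n,e^{\zeta_1},\dots,e^{\zeta_n})\ge n+1 .$$

We first claim that $A_1,A_2,A_3$ are linearly dependent functions. Suppose not. The vector $A$ is an affine function of the natural logarithms of finitely many affine functions of $p$. The same holds for $B$ and $q$. Among all these logarithms, viewed along the arc, choose a maximal family $\zeta_1,\dots,\zeta_n$ that is independent over $\mathbb Q$ modulo constants. Then $A$ and $B$ are affine in $\zeta$, and each $e^{\zeta_i}$ lies in $\mathbb C(p,q)$.

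If $p$ and $q$ are algebraically dependent, Ax's theorem makes the $\zeta_i$ algebraically independent. The relations $A_iB_j=A_jB_i$, which follow from (6), are then polynomial identities in $\zeta$. After homogenization, $A_1$ and $A_2$ are nonproportional linear forms, so $A_1$ divides $B_1$. Hence $B$ is a constant multiple of $A$, and $\mu$ is constant, a contradiction.

If $p$ and $q$ are algebraically independent, Ax's theorem gives $\operatorname{trdeg}\mathbb C(\zeta)\ge n-1$. A rational function of $p$ can now equal a rational function of $q$ only if both are constant. So $A$ involves only the $\zeta_i$ coming from $p$, and $B$ only those coming from $q$. Also $B_3=-A_3/\mu\not\equiv0$. Over the field generated by the second group, the first group satisfies the two independent affine equations
$$A_i=(B_i/B_3)A_3,\qquad i=1,2.$$
This gives $\operatorname{trdeg}\mathbb C(\zeta)\le n-2$, a contradiction. The claim is proved.

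By the claim, (6) and analyticity, there is a nonzero real matrix $(\gamma_{xu})$ with zero total sum such that
$$\sum\gamma_{xu}a_{xu}\equiv0,\qquad\sum\gamma_{xu}b_{xu}\equiv0\quad\text{on }(0,1).$$
Put $\psi_x=-\gamma_{x0}f_0''-\gamma_{x1}f_1''$. Since $a_{0u}(0^+)=a_{1u}(1^-)=0$, the first identity reads
$$\int_0^p z\,\psi_0(z)\,dz+\int_p^1(1-z)\,\psi_1(z)\,dz=0 .$$
Differentiation gives $p\psi_0(p)=(1-p)\psi_1(p)$. This continuous function thus has integral zero, so it vanishes at some $p_0\in(0,1)$.

The matrix $\gamma$ then annihilates the vector $(f_0''(p_0),f_1''(p_0))$, which is nonzero because $C_1>0$. Hence $\gamma_{xu}=r_xr'_u$, and the zero sum gives $r_0+r_1=0$ or $r_0'+r_1'=0$.

If $r'_0+r'_1=0$, then $(pr_0-(1-p)r_1)(f_0''-f_1'')\equiv0$, so $f_0=f_1$. If $r_0+r_1=0$, the identity for $b$ gives $g_0=g_1$ in the same way. In the latter case, (7) makes $f_0'$ and $f_1'$ vanish on an interval, contradicting $C_1>0$. The former case contradicts $C_2>0$ symmetrically. ∎

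### B. Proof of Lemma 1

Call stored bits *hidden* if they are independent of each user's record, taken one user at a time. A hidden uniform residue modulo a fixed integer costs $O(1)$ operations, since the box can add two uniform deposits.

**Step 1: Coins of real bias.** We show that $O(n)$ operations produce $n$ hidden i.i.d. coins of any bias $z\in[0,1]$, up to total variation $o(1)$. The implied constant is absolute.

By complementing, assume $z\le1/2$. If $z>1/3$, take the OR of coins with biases $1/4$ and $(4z-1)/3\le1/3$. We may thus assume that the odds $\omega=z/(1-z)$ are at most $1/2$.

Take hidden coins $\xi_0,\xi_1$ with odds $3\omega$ and $3\omega^2$, and put $J=\xi_0+2\xi_1$. Announce a rejection with probability $8/9$ if $J=3$, and never otherwise. The rejection probability is at most $\frac89\cdot\frac35\cdot\frac37<\frac14$.

Given acceptance, $J$ has weights proportional to $1,3\omega,3\omega^2,\omega^3$. A uniform string of length three and weight $J$ therefore consists of three independent hidden coins of bias $z$. So, except with probability $e^{-\Omega(n)}$, we obtain $n$ coins from $O(n)$ operations and two batches of $\lceil4n/9\rceil$ coins of other biases.

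Recurse to a depth $r$ at which $(8/9)^r$ is of order $(\log n)^{-2}$. The costs form a geometric series. There are polylogarithmically many batches, each of length at least $n/\operatorname{polylog}n$, so all succeed with probability $1-o(1)$.

The last level needs $O(n/\log^2n)$ coins. Approximate each within $n^{-2}$ by comparing $\lceil2\log n\rceil$ hidden fair bits with the binary expansion of its bias. This costs $o(n)$ operations and adds error $o(1)$.

**Step 2: Rejection sampling.** In each trial, user $j$ privately draws $z_j\sim\mu_j$. The box announces acceptance with probability
$$\pi(z_1,z_2)=\frac{\rho\,\nu(z_1,z_2)}{\mu_1(z_1)\mu_2(z_2)},$$
where $\rho>0$ is chosen so that $\pi\le1$. Each trial is accepted with probability $\rho$, so $\lceil2n/\rho\rceil$ trials yield $n$ acceptances with probability $1-o(1)$.

Given the announcements, the accepted pairs are i.i.d. $\nu$ and independent of the rejected pairs. The first $n$ of them thus satisfy Definition 1.

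For (a), take $\mu_j$ uniform and $\rho=1/(|\mathcal Z_1||\mathcal Z_2|)$. The box selects the acceptance bit from $|\mathcal Z_1||\mathcal Z_2|$ hidden coins, one for each value of $\pi$. The cost is bounded in terms of the alphabets.

**Step 3: An absolute bound when $\nu(\star,\star)$ is near one.** We may assume that both alphabets have at least two letters.

We need a form of Pinsker's lemma [18]. If $M$ divides $N$, there is a bipartite multigraph with $N$ left vertices of degree $3$ and $N/M$ right vertices of degree $3M$, in which every set of at most $N/(30M^2)$ left vertices can be matched. To see this, superpose three independent random partitions into classes of size $M$. The probability that some $i$ left vertices have all their neighbors among $i$ right vertices is at most
$$\binom Ni\binom{N/M}i\Big(\frac{iM}N\Big)^{3i}\le\Big(\frac{e^2M^2i}N\Big)^i\le4^{-i}.$$
These bounds sum to less than one, and Hall's theorem applies.

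In Step 2, let $\mu_j$ give mass $1-\gamma$ to $\star$ and be uniform on the other letters, where $\gamma\le1/4$. Take $\rho=1/2$. Then $\pi\le1$ whenever $\nu(\star,\star)\ge1-\delta$ and $\delta$ is small enough.

Use $N=4n+O(1)$ trials, with $N$ divisible by $MM'$. One graph as above joins the trials to $N/M$ *cells*. A second, with parameter $M'$, joins the cells to $N/(MM')$ *desks*. Let $A_j$ be the set of trials with $z_j\ne\star$. If $\gamma$ is small in terms of $M$ and $M'$, all matchings below exist with probability $1-o(1)$.

The acceptance bits for trials in $A_1$ are computed as follows.

1. User 1 matches $A_1$ into cells. At each cell, it deposits the letter $z_1$ of the matched trial and the index of that trial among the cell's $3M$ edges. Unmatched cells receive dummy values.
2. User 2 matches the at most $3|A_2|$ cells adjacent to $A_2$ into desks. At each desk, it deposits its letters for the $3M$ trials adjacent to the matched cell.
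3. Each matched cell passes its index to its desk, which returns the indexed letter. Cells without a desk receive $\star$, which is the correct value of $z_2$ for all their trials.
4. Each cell now holds $(z_1,z_2)$. It selects a fresh hidden coin of bias $\pi(z_1,z_2)$ and passes it to its trial.

For each edge, the user who knows the matching deposits a bit saying whether the edge is used. Data are ANDed with this bit and XORed at the receiving vertex, with $\star$ encoded by zeros. The sequence of operations therefore reveals neither matching.

Repeat this with the users exchanged to handle $A_2\setminus A_1$. Use a coin of bias $\pi(\star,\star)$ for all other trials. Deposited membership bits select among the three results.

The cost is $O(1)$ per trial, $c_1\log(3M)$ per cell and $c_2(M)$ per desk. Here only $c_1$ and $c_2$ depend on the alphabets. Choose $M$ and then $M'$ so that cells and desks together cost at most $N$. Then choose $\gamma$ and $\delta$. We obtain $\kappa(\nu)\le\kappa_0$, with $\kappa_0$ absolute.

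**Step 4: Grouping.** Apply Step 3 to the product law $\nu^L$, with distinguished letter $(\star,\dots,\star)$. If $\nu(\star,\star)$ is close enough to one, this gives $\kappa(\nu)\le\kappa_0/L$. Taking $L\ge\kappa_0/\eta$ proves (b). ∎

### C. Proof of Theorem 2

We use standard facts about curves [22], [23]. There are curves over $\mathbb F$ of genus $g\to\infty$ with $(7-o(1))g$ rational points. Fix one such point, and let $\mathcal L(d)$ be the space of functions whose only possible pole is there and has order at most $d$. A nonzero function in $\mathcal L(d)$ has at most $d$ zeros. If $d-r\ge2g-1$, evaluation at any $r$ other rational points maps $\mathcal L(d)$ onto $\mathbb F^r$.

Put $t=\lceil g/10\rceil$, and fix further distinct rational points $p_1,\dots,p_{60t},q_1,\dots,q_t$. We first describe a protocol with a noiseless side link, and then remove the link.

**Step 1: The aided protocol.** There are $B$ blocks of $n=302t$ channel uses, called slots. At the start of a block, user $j$ holds a sequence $Z_j^n$. In slot $i$ it draws a fresh uniform $U_j$ and sends $e_j(Z_{j,i},U_j)$. In the first block, $(Z_1,Z_2)$ is a constant pair whose conditional fault probability is at most $0.01$.

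The first $60t$ slots of a block are *raw*. The others are paired into $121t$ *exchanges*. In an exchange, each user first sends a message in $\mathbb F^m$ over the link. Then the two slots are used, and their $U_1,U_2$ are disclosed to both users. Unneeded messages are zero.

The messages serve to produce the sequences $Z_j^n$ for the next block. The $m$ coordinates are processed separately, with independent randomness, so we describe one coordinate.

*(a) Shared products.* User $j$ draws a uniform $\phi_j\in\mathcal L(22t)$, and user 2 also draws a uniform $\psi\in\mathcal L(44t)$. For each raw slot $i$, the users exchange $d_j=\phi_j(p_i)+a_j$. User 2 then sends $d_3=\psi(p_i)+b_2+d_1a_2$. This takes $120t$ exchanges in all. In characteristic two,
$$T_1+d_3+d_2\phi_1(p_i)=h(p_i),\qquad h=\phi_1\phi_2+\psi\in\mathcal L(44t).\tag{8}$$
User 1 evaluates the left side using its estimate of $T_1$ and decodes to the nearest element of $\mathcal L(44t)$. Distinct elements differ at $16t$ or more of the $p_i$. So user 1 recovers $h$ if at most $t$ raw slots are faulty.

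For each $l\le t$, user $j$ now holds a pair $(\alpha_j,\sigma_j)$, where
$$\alpha_j=\phi_j(q_l),\qquad\sigma_1=h(q_l),\qquad\sigma_2=\psi(q_l),\qquad\sigma_1+\sigma_2=\alpha_1\alpha_2 .$$

*(b) Simulating the box.* A stored bit is represented as a sum of two shares in $\mathbb F$, one held by each user. Deposits and XORs are local. An announcement is an exchange of shares.

An AND requires two products $xy$, with $x$ known to user 1 and $y$ known to user 2. For each of them, the users take an unused $l$ and exchange $x'=x+\alpha_1$ and $y'=y+\alpha_2$. The elements
$$x'y'+y'\alpha_1+\sigma_1\qquad\text{and}\qquad x'\alpha_2+\sigma_2$$
are then shares of $xy$.

The remaining $t$ exchanges thus simulate $\lfloor t/2\rfloor$ operations. As $\kappa(\nu)\le m/1000$, for large $t$ this suffices to sample $\lceil n/m\rceil$ pairs. The $m$ coordinates together supply the next block. After a wrong decoding, the users continue by any fixed rule.

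**Step 2: Privacy.** From now on, $o(1)$ refers to $t\to\infty$ with $B$ fixed, uniformly over slots. Let $\Omega_j$ be all randomness of user $j$ except the $U_j$ of the exchanges.

Consider the *corrected protocol*, in which user 1 always uses the true $h$. There, all link messages and all $Z_j$ are functions of $(\Omega_1,\Omega_2)$, and the box is simulated correctly. In each block after the first, the pairs $(Z_1,Z_2)$ are therefore within $o(1)$ of i.i.d. $\nu$. They are also independent of that block's noise. Hence, with probability $1-o(1)$, every block has at most $t$ raw faults. On this event the aided and corrected protocols coincide.

Fix a block of the corrected protocol. Condition on all variables of earlier blocks, on the noise of this block, and on the $U_j$ of its exchanges. This fixes the set $E$ of faulty raw slots. Suppose that $|E|\le t$. Evaluation maps $\mathcal L(22t)$ onto the values at the points $p_i$, $i\in E$, together with all $q_l$, because $22t-2t\ge2g-1$.

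What user 2 sees in the raw slots and in (a) is determined by its own variables, by $(a_1,b_1)$ on $E$, by $T_2$ off $E$, and by $d_1$. Off $E$, the pair $(d_1,T_2)$ is uniform and independent of $\phi_1$ and of user 2's variables. Thus user 2 learns about $\phi_1$ at most its values on $E$. The $t$ elements $\alpha_1$ are consequently uniform and independent of its view.

By (8), what user 1 sees is determined by its own variables, by $(a_2,b_2)$ on $E$, by $T_1$ off $E$, and by $d_2$ and $h$. The mask $\psi$ makes $h$ uniform and independent of the rest. Off $E$, the pair $(d_2,T_1)$ is uniform and independent of $\phi_2$. So the elements $\alpha_2$ are uniform and independent of user 1's view.

In (b), each received $x'$ or $y'$ is masked by a new such element. It is therefore uniform, independently of the receiver's earlier view and of both users' program randomness. A share received in an announcement is determined by the announced bit and the receiver's own share. So each user's knowledge is a function of its program record and of variables independent of the program's run.

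Now consider a slot outside the first block. Let $V$ be user 2's knowledge before the slot, omitting that slot's $U_1,U_2$. Since the previous block, user 2 has seen only functions of fresh randomness and of the pairs $(Z_1,Z_2)$ of earlier slots. Definition 1 therefore gives the following property, for both protocols:

> (P) The law of $(Z_1,Z_2,V)$ is within $o(1)$ of a law with $(Z_1,Z_2)\sim\nu$ and $Z_1-Z_2-V$. The slot's $U_1,U_2,N$ are independent of these variables.

The same holds with the users exchanged.

**Step 3: Removing the link.** We give the formulas for the direction from user 1 to user 2. The other direction is coded simultaneously in the same way.

For an exchange $e$, let $h_e\le6m$ be the entropy of user 1's link message given user 2's earlier knowledge. With bars denoting the variables of the two slots, put
$$r_e=I(\bar U_1;\bar Y_2,\bar Z_2,\bar U_2).$$
The pair $\bar T_2$ is uniform given $(\bar Z_2,\bar U_2)$. Each of its two components is read correctly from the output with probability at least $0.99-o(1)$. Fano's inequality gives
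$$r_e\ge12m-2-0.13m>h_e$$
for large $t$.

Let $V_2^{\rm fin}$ be user 2's final knowledge in the aided protocol. We claim that the original channel achieves
$$R_1=\frac1{Bn}\Big[I(\Omega_1;V_2^{\rm fin})+\sum_e(r_e-h_e)\Big]\tag{9}$$
together with the symmetric rate $R_2$.

Run $K$ copies of the protocol in parallel, and fix a small $\epsilon>0$. User 1 selects $\Omega_1^K$, according to part of its data, from an i.i.d. random codebook of rate $I(\Omega_1;V_2^{\rm fin})-\epsilon$.

For each exchange, user 1 randomly bins its $K$ link messages at rate $h_e+\epsilon$. The bin index and further data of rate $r_e-h_e-2\epsilon$ select $\bar U_1^K$ from a new uniform random codebook. After the two slots, user 2 decodes $\bar U_1^K$ by joint typicality. It then recovers the link messages from the bin index and its earlier knowledge. This delay is harmless, because the inputs in those two slots depend on neither the received message nor the disclosed variables. At the end, user 2 decodes $\Omega_1^K$.

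To bound the error, suppose that the true values are supplied after each decoding. Each transmitted inner codeword is uniform and independent of the past. So, averaged over the codebooks, the $K$ runs are i.i.d. copies of the aided protocol. Each untransmitted codeword is independent of the observations against which it is tested.

The packing lemma and the Slepian–Wolf theorem show that each of the finitely many decodings fails with probability tending to zero as $K\to\infty$. Fixing good codebooks and letting $\epsilon\to0$ proves (9).

**Step 4: Evaluating the rate.** Expand $I(\Omega_1;V_2^{\rm fin})$ by the chain rule over user 2's observations. In an exchange, list the link message first, and list each slot's $U_1,U_2$ before its output.

Given $\Omega_1$ and user 2's past, which includes $\Omega_2$, every link message and every input is determined with probability $1-o(1)$. This follows by comparison with the corrected protocol. We also use the continuity in total variation of the conditional entropy of a variable on a fixed alphabet. This continuity is uniform in the conditioning alphabet.

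A link message then contributes $h_e-o(1)$, which cancels its cost in (9). Outside the first block, (P) gives the following lower bounds, up to $o(1)$:

- a raw slot contributes $H(Y_2|Z_2,U_2)-H(Y_2|X_1,X_2)$;
- a slot in an exchange contributes $H(Y_2|Z_2,U_1,U_2)-H(Y_2|X_1,X_2)$;
- $r_e$ contributes $I(U_1;Y_2|Z_2,U_2)$ for each of its two slots, since their $U_1$ are independent.

All remaining terms are nonnegative. Thus every slot outside the first block contributes at least
$$H(Y_2|Z_2,U_2)-H(Y_2|X_1,X_2)-o(1)=I(X_1;Y_2|X_2,Z_2)-o(1).$$
Therefore
$$R_1\ge(1-1/B)\,I(X_1;Y_2|X_2,Z_2)-o(1),$$
and likewise for $R_2$. Let $t\to\infty$ and then $B\to\infty$. ∎
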